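\documentclass[11pt]{amsart}
\usepackage[a4paper,top=4cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\og}{\overline g}
\newcommand{\oK}{\overline K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sh}{\mathsf C}
\newcommand{\ma}{\mathfrak m}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Constant spacetime mean curvature surfaces at null infinity]{Existence and global uniqueness of constant spacetime mean curvature foliations of radiating hyperboloidal initial data sets}
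\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study initial data sets which end at a cut of null infinity, allowing gravitational radiation and arbitrary shear of the cut. If the Bondi energy-momentum is future timelike, the end is foliated by stable spheres of constant spacetime mean curvature. The leaves select the Bondi rest frame, and their Hawking energies converge to the Bondi mass. The foliation is globally unique: an embedded surface of constant spacetime mean curvature enclosing a fixed compact set is a leaf as soon as it is star-shaped, or stable, or outer-minimizing, or has nonnegative Hawking energy. Nothing is assumed on its genus, roundness or centering. This extends the theorems of Huisken-Yau, Qing-Tian and Cederbaum-Sakovich from spatial infinity to radiating systems.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\og,\oK)$ be a smooth three-dimensional initial data set, with energy and momentum densities
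\begin{equation}\label{constraints}
2\overline\mu=\overline R-|\oK|^2+(\tr\oK)^2,\qquad \overline J=\dv\oK-d\tr\oK .
\end{equation}
We assume that, outside a compact set, $M$ is a product $(0,x_0)\times\Sp$ with coordinates $(x,\omega)$ and infinity at $x=0$. Let $\gamma$ be the round metric. Measuring tensors with $dx^2+\gamma$, we write $T=O_k(x^a)$ if the derivatives of $T$ of order $j\le k$ are $O(x^{a-j})$. We write $T=O_*(x^a)$ if $(x\partial_x)^i\nabla_\gamma^jT=O(x^a)$ for $i+j\le2$.

\begin{dfn}\label{defdata}
We call $(M,\og,\oK)$ a \textup{hyperboloidal initial data set} if, for some $\delta\in(0,1]$, we have $|\overline\mu|+|\overline J|_{\og}=O(x^{3+\delta})$ and
\begin{gather*}
\og=x^{-2}\big(dx^2+h+e\big),\qquad
\oK=x^{-2}\big(dx^2+h-\tfrac x2\partial_xh+x^2B+k\big),\\
h=\gamma+xh_1+O_*(x^{1+\delta}),\quad B=B_0+O_*(x^\delta),\quad e=O_2(x^{3+\delta}),\quad k=O_1(x^{3+\delta}).
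\end{gather*}
Here $h$ is a family of metrics on $\Sp$, and $h_1,B_0$ are smooth symmetric tensors independent of $x$. The trace-free part $\Sh$ of $h_1$ is called the \textup{shear}.
\end{dfn}

For a surface $\Sigma\subset M$ we denote by $A$ its second fundamental form, by $H$ its mean curvature and by $P$ the trace of $\oK$ along $\Sigma$. The \textit{spacetime mean curvature} and the \textit{Hawking energy} are given by
\[
\cH^2=H^2-P^2,\qquad m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma\cH^2\,d\mu\Big).
\]
We call $\Sigma$ an \textit{STCMC surface} if $\cH^2$ is constant.

\begin{dfn}\label{defbondi}
Let $\kappa_x$ and $\cH_x$ be the Gauss curvature and the spacetime mean curvature of $\{x\}\times\Sp$. The \textup{mass aspect} and the \textup{Bondi energy-momentum} are
\[
\ma=\lim_{x\to0}\frac1{2x^3}\Big(\kappa_x-\frac14\cH_x^2\Big),\qquad
\bp=\frac1{4\pi}\int_{\Sp}\ma(\omega)\,(1,\omega)\,d\omega\in\R^{1,3}.
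\]
\end{dfn}

The limit exists by Lemma \ref{lemconstr}. Such data describe an isolated system at a given retarded time. On a slice $u=u_0+\frac1{2r}+O(r^{-2})$ of a Bondi-Sachs spacetime one has $x\sim1/r$, and $\Sh$, $\ma$, $\bp$ are the usual shear, mass aspect and Trautman-Bondi four-momentum of the cut $u=u_0$. We refer to Chru\'sciel, Jezierski and \L{}\k{e}ski \cite{cjl} for this four-momentum on hyperboloidal slices and for its positivity. The shear enters $\og$ at relative order $x$ and the news at order $x^2$, whereas the mass only appears at order $x^3$. In particular, when $\Sh\not\equiv0$ the metric decays more slowly than the rate $x^{3/2}$ required for the asymptotically hyperbolic mass \cite{ch}.

Huisken and Yau \cite{hy} defined the center of mass of an asymptotically flat manifold by means of a foliation by constant mean curvature (CMC) spheres. For such a definition to be canonical, the leaves must be recognizable without knowing their position in advance. Qing and Tian \cite{qt} achieved this by proving that every stable CMC sphere enclosing a large compact set is a leaf; see \cite{ek} for more general asymptotics. Cederbaum and Sakovich \cite{cs} replaced CMC with STCMC surfaces in order to take $\oK$ into account. Tenan \cite{tenan1} recovered their foliation by deforming the CMC leaves with a volume preserving spacetime mean curvature flow. All these results concern spatial infinity.

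At null infinity much less is known. When $\oK=\og$, STCMC surfaces are CMC surfaces of an asymptotically hyperbolic manifold, for which we refer to \cite{rigger,nt1,nt2,mp,chodosh,nerz}. The uniqueness theorems of Neves and Tian \cite{nt1,nt2} require a positive mass aspect, stability, and a relation between the inner and outer radii of the surfaces. Recently Tenan \cite{tenan2} applied his flow to data with $\og=\og_m+O(x^5)$ and $\oK=\og+O(x^5)$, where $\og_m$ is the Schwarzschild-anti-de Sitter metric. He obtained an STCMC foliation whose leaves are unique in a class of round surfaces, and he reports forthcoming work of Ellithy, Lundberg and Sakovich on asymptotically hyperbolic data. Kr\"oncke and Wolff \cite{kw1,kw2} proved existence, and uniqueness in an a priori class, on asymptotically Schwarzschildean lightcones. In \cite{tenan2,kw1,kw2} the shear vanishes and the mass aspect is constant.

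In this paper we treat the general radiating case, with no smallness condition and no sign condition on $\ma$.

\begin{dfn}
A closed connected embedded surface $\Sigma\subset\{x<x_0\}$ is \textup{enclosing} if it bounds a region $\Omega$ containing the compact part of $M$. Let $\nu$ be its outer normal. We say that $\Sigma$ is \textup{star-shaped} if $\og(\nu,\partial_x)\le0$, and \textup{outer-minimizing} if no bounded set containing $\Omega$ has smaller perimeter. An STCMC surface is \textup{stable} if $\int_\Sigma\phi\,\mathcal L\phi\,d\mu\ge0$ whenever $\int_\Sigma\phi\,d\mu=0$, where
\begin{align*}
\mathcal L\phi:=\frac{\delta_{\phi\nu}\cH^2}{2H}={}&-\Delta\phi-\big(|A|^2+\overline{\mathrm{Ric}}(\nu,\nu)\big)\phi\\
&-\frac PH\Big(\big(\overline\nabla_\nu\tr\oK-\overline\nabla_\nu\oK(\nu,\nu)\big)\phi+2\oK(\nu,\nabla\phi)\Big).
\end{align*}
\end{dfn}

We denote by $\langle\cdot,\cdot\rangle$ the Minkowski product, by $\mathbb H^3\subset\R^{1,3}$ the set of future unit timelike vectors, and we put $\ell_U(\omega)=-\langle U,(1,\omega)\rangle$. Our main result is the following.

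\begin{thm}\label{main}
Let $(M,\og,\oK)$ be a hyperboloidal initial data set with $\bp=mU_0$, where $m>0$ and $U_0\in\mathbb H^3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A neighbourhood of infinity is foliated by enclosing spheres $\Sigma^s$, $0<s<s_0$, with $\cH\equiv2s$. They satisfy
\[
\Sigma^s=\big\{x=s\,\ell_{U_0}+O(s^{1+\delta})\big\},\qquad m_H(\Sigma^s)=m+O(s^\delta).
\]
They have uniformly bounded second fundamental forms and properties \textup{(a)--(d)} below.
\item For every $\Lambda>0$ there is $\eps_0>0$ such that an enclosing STCMC surface $\Sigma\subset\{x<\eps_0\}$ is a leaf provided that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sigma$ is star-shaped;
\item $\Sigma$ is stable;
\item $\Sigma$ is outer-minimizing;
\item $m_H(\Sigma)\ge0$;
\item $|A|\le\Lambda$ on $\Sigma$.
\end{enumerate}
\end{enumerate}
If instead $\bp$ is spacelike, then for $\eps_0$ small there is no surface as in \textup{(ii)}.
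\end{thm}

Condition (d) is the Christodoulou-Yau inequality \cite{cy}; see \cite{pd} for its role in the theory of STCMC surfaces. The data of \cite{tenan2} satisfy Definition \ref{defdata}. So do the asymptotically hyperbolic metrics of Wang \cite{wang} with $\oK=\og$, and for these the theorem removes the pinching of the radii and the positivity of the mass aspect from the results of Neves and Tian. We do not cover the metrics without a mass aspect considered by Nerz \cite{nerz}, and we make no claim about surfaces which do not enclose the compact part.

The constructions in \cite{cs,tenan1,tenan2} start from a nearby CMC foliation. This is no longer possible here: on slices with $\tr\oK=3$, nonzero shear prevents CMC spheres from being asymptotically round (Proposition \ref{nocmc}). Our proof is elliptic and has three steps. First, the momentum constraint cancels the contribution of the shear to the obstruction to solving the STCMC equation, leaving exactly $\bp$. Existence then follows from a Lyapunov-Schmidt argument in the spirit of \cite{ye,mp}. Second, and this is the main point, we show that each of (a)--(e) forces $\Sigma$ to be a graph $x=f$ with
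\[
|\nabla f|^2+\cH^2\le Cf\max f,
\]
however small $\min f/\max f$ may be. For this we use a geometric version of the $P$-function of the Liouville equation (see \cite{cfp} and the references there), together with a blow-up argument. Third, this estimate lets us pass to the limit in the Kazdan-Warner identity \cite{kazwar}, which was used for centering in \cite{nt1,nt2}. The limit can be taken even for surfaces drifting to infinity, and such a drift would force $\bp$ to be null.

\section{Preliminaries and notations}

\subsection{Definitions and basic properties}
Differential operators and integrals on $\Sp$ refer to $\gamma$. The letters $C,c$ denote positive constants which depend on the data and on the bounds assumed in each statement. We set
\[
\hat g=dx^2+h,\qquad S=\hat\nabla^2x=\tfrac12\partial_xh,\qquad h_1=\Sh+\tau\gamma,\qquad \beta=B_0(\partial_x,\cdot)|_{T\Sp}.
\]
The \textit{model data} are obtained by setting $e=k=0$. Passing to the model changes $\overline\mu$, $\overline J$ and $P$ by $O(x^{3+\delta})$, and $H$ by $O(x^{3+\delta}(1+|A|))$.

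By a \textit{dilation} by $N$ at $\omega\in\Sp$ we mean taking normal coordinates $y$ at $\omega$ and multiplying $(y,x)$ by $N$. As $N\to\infty$, both $\og$ and $\oK$ converge to the hyperbolic metric $x^{-2}(dx^2+|dy|^2)$ of the half-space $\R^3_+$, in $C^2_{\rm loc}$ and $C^1_{\rm loc}$ respectively. In particular $\overline{\mathrm{Rm}}$, $\oK$ and $\overline\nabla\,\oK$ are bounded.

\begin{lem}\label{lemconstr}
There is a continuous function $b$ on $\Sp$ such that
\begin{equation}\label{beta}
2\beta=d\tau-\dv\Sh,\qquad \tr_hB=-1+xb+O(x^{1+\delta}),
\end{equation}
and the last estimate is preserved by $x\partial_x$. Moreover,
\begin{equation}\label{aspect}
2\ma=b-\tfrac12(\Delta\tau+\tau)+\tfrac12\dv\dv\Sh .
\end{equation}
\end{lem}

\begin{proof}
We may work with the model data. On the level sets of $x$ let $\nu=-x\partial_x$ and $\theta=H-P$, and let $K^\top$ and $\zeta$ be the tangential parts of $\oK$ and $\oK(\nu,\cdot)$. With norms and divergences taken in the induced metric, \eqref{constraints} reads
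\begin{align}
\overline J^\top&=-x\partial_x\zeta+H\zeta+\dv K^\top-dP-d\oK_{\nu\nu},\label{c1}\\
\overline J(\nu)&=\dv\zeta+x\partial_xP+H\oK_{\nu\nu}-\langle A,K^\top\rangle,\label{c2}\\
\overline\mu-\overline J(\nu)&=\kappa_x+x\partial_x\theta-\big(\tfrac12(H+P)+\oK_{\nu\nu}\big)\theta-\tfrac12|A-K^\top|^2-|\zeta|^2-\dv\zeta.\label{c3}
\end{align}
We have $\zeta=-x\beta+O_*(x^{1+\delta})$ and $\oK_{\nu\nu}=1+O_*(x^2)$. As endomorphisms, $A=\mathrm{Id}-xh^{-1}S$ and $K^\top=A+x^2h^{-1}B$. The coefficient of $x$ in \eqref{c1} is therefore $-\beta-\frac12(\dv\Sh-d\tau)$, and it must vanish. The variation formula for the Gauss curvature now gives
\[
x^{-2}\kappa_x=1+x\big(\tfrac12\dv\dv\Sh-\tfrac12\Delta\tau-\tau\big)+O(x^{1+\delta})=1-x(\dv\beta+\tau)+O(x^{1+\delta}).
\]
Write $\theta=-x^2\tr_hB=x^2(1-x\xi)$. Since $\frac12(H+P)+\oK_{\nu\nu}=3-x\tau+O(x^{1+\delta})$, equation \eqref{c3} becomes $\partial_x\xi+\tau\xi=O(x^{\delta-1})$. Hence $\xi=b+O(x^\delta)$ and $x\partial_x\xi=O(x^\delta)$. Finally,
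\begin{equation}\label{levelH}
\tfrac14\cH_x^2=\tfrac14\theta(H+P)=x^2\big(1-xb-\tfrac12x\tau+O(x^{1+\delta})\big),
\end{equation}
and \eqref{aspect} follows.
\end{proof}

\begin{rem}\label{examples}
(i) Suppose that $x^2\og$ and $x(\oK-\og)$ extend smoothly to $x=0$, the former as a metric, that the sectional curvatures tend to $-1$, and that $|\overline\mu|+|\overline J|=O(x^4)$. Choose the geodesic defining function with round boundary metric. Assume the boundary condition of Andersson and Chru\'sciel \cite{ac}, which is necessary for a smooth null infinity: the trace-free part of $A-K^\top$ on the level sets has norm $O(x^2)$. This is known as the shear-free condition \cite{ails}, but it concerns the other null normal and does not say that $\Sh=0$. The leading coefficients of \eqref{c1}, \eqref{c3} and \eqref{c2} give, in this order, $|\zeta|=O(x^2)$, $\theta=O(x^2)$ and $\oK_{\nu\nu}=1+O(x^2)$. Thus Definition \ref{defdata} holds with $e=k=0$, $\delta=1$ and $B$ smooth up to $x=0$.

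(ii) For the data of \cite{wang,tenan2}, written with a geodesic coordinate $r$, one takes $x=2e^{-r}$, $h_1=0$ and $B=\frac1{2x}\partial_xh$.
\end{rem}

\subsection{Surfaces in initial data sets}
Hats refer to the metric $\hat g$. For a surface $\Sigma$ we denote by $\tr_\Sigma$ the trace along $\Sigma$ with respect to $\hat g$, and we put $w=-dx(\hat\nu)$ and $T=\tr_\Sigma S$. In the model data,
\begin{equation}\label{HP}
H=x\hat H+2w,\qquad P=2-xT+x^2\tr_\Sigma B,\qquad \hat\nabla_\Sigma^2x=S|_\Sigma+w\hat A.
\end{equation}

\begin{lem}\label{lems}
Let $\Sigma$ be an enclosing STCMC surface and $\eps=\max_\Sigma x$. If $\eps$ is small, then
\begin{equation}\label{stcmc}
H=\sqrt{P^2+4s^2}\quad\text{for a constant } 0<s\le2\eps .
\end{equation}
\end{lem}

\begin{proof}
At a minimum or a maximum point of $x$, the surface and the level set through that point have the same outer normal, hence the same $P$. At a minimum point $H$ is at least the mean curvature of the level set, so $H>P>0$ by \eqref{levelH}. Thus $\cH^2=4s^2>0$, and $H>0$ everywhere by connectedness. The opposite comparison at a maximum point gives $s\le2\eps$.
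\end{proof}

For an enclosing STCMC surface, $\eps$ and $s$ will always have this meaning. We next expand \eqref{stcmc} on a graph. It is important that no lower bound on $f$ is assumed.

\begin{lem}\label{lemexp}
Fix $\Lambda_1>0$. Let $\eps$ be small, $0<f\le\eps$ and $|\nabla f|^2+s^2\le\Lambda_1\eps f$. On the graph $\{x=f\}$ we have
\begin{equation}\label{exp}
f^{-2}\big(H-\sqrt{P^2+4s^2}\big)=G(f,s)-F(f,s)+a^{ij}\nabla_{ij}f+a,
\end{equation}
where
\begin{align*}
G(f,s)&=\Delta\log f+1-s^2f^{-2},\\
F(f,s)&=\langle\Sh,\nabla^2f\rangle+\dv(\tau\nabla f)+\frac{\tau}{2f}\big(s^2-|\nabla f|^2\big)+bf,
\end{align*}
and $a^{ij}=O(\eps^\delta)$, $a=O(\eps^{1+\delta})$ are functions of $(\omega,f,\nabla f,s)$. If $f\ge\eps/\Lambda_1$, the same bounds hold for $\eps$ times their first derivatives in the last three arguments.
\end{lem}

\begin{proof}
The terms $e$ and $k$ contribute $O(f^{1+\delta}(1+f|\nabla^2f|))$ to \eqref{exp}, so we consider the model. Let $W^2=1+|df|_h^2$, so that $\hat\nu=W^{-1}(\nabla^hf-\partial_x)$. Here $h$ and its connection are evaluated at $x=f$. From \eqref{HP} and $\hat H=W^{-1}\tr_\Sigma\hat\nabla^2(f-x)$ we get
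\begin{equation}\label{graph}
\begin{split}
H-P={}&\frac fW\Big(h^{ij}-\frac{f^if^j}{W^2}\Big)\nabla^h_{ij}f-\frac{2f}{W^3}S(\nabla^hf,\nabla^hf)\\
&+\Big(1-\frac1W\Big)(fT-2)-f^2\tr_\Sigma B.
\end{split}
\end{equation}
We have $T=\tau+O(\eps^\delta)$ and $\tr_\Sigma B=\tr_hB+2\beta(\nabla f)+O(\eps^{1+\delta})$. Up to errors $f^2\eps^\delta O(\eps+|\nabla^2f|)$, the four terms in \eqref{graph} are
\begin{gather*}
f\Delta f-f^2\big(\dv(\Sh\nabla f)+\tau\Delta f\big),\qquad -fh_1(\nabla f,\nabla f),\\
-|\nabla f|^2+fh_1(\nabla f,\nabla f)+\tfrac12f\tau|\nabla f|^2,\qquad f^2\big(1-bf-2\beta(\nabla f)\big),
\end{gather*}
and $\sqrt{P^2+4s^2}-P$ equals $s^2(1+\frac12f\tau)$. Here the hypothesis is used to bound $|\nabla f|^4$, $s^4$, $f|\nabla f|^2|\nabla^2f|$ and $\eps^\delta f(|\nabla f|^2+s^2)$. Adding these expressions and using the first identity in \eqref{beta} gives \eqref{exp}. The last assertion holds because the remainder estimates used for $h$, $\nabla h$, $S$, $B$, $\tr_hB$, $e$, $\partial e$ and $k$ are preserved by $x\partial_x$, and the dependence on $\nabla f$ and $s$ is smooth.
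\end{proof}

Note that $G$ and $F$ are homogeneous in $(f,s)$, of degree $0$ and $1$ respectively.

\subsection{Round surfaces}
The functions $\ell_U$ are exactly the functions on $\Sp$ whose trace-free Hessian $\mathring\nabla^2$ vanishes. Where $\ell_U>0$ we have
\begin{equation}\label{round}
\Delta\log\ell_U+1=-\langle U,U\rangle\,\ell_U^{-2}.
\end{equation}
For $U\in\mathbb H^3$ the metric $\ell_U^{-2}\gamma$ has curvature one, and it represents the Bondi frame with four-velocity $U$.

\begin{lem}\label{lemflux}
Let $U\ne0$ be future causal and $s^2=-\langle U,U\rangle$. Then
\begin{equation}\label{Fround}
F(\ell_U,s)=\tfrac12\big(\Delta+2s^2\ell_U^{-2}\big)(\tau\ell_U)+\big(2\ma-\tfrac12\dv\dv\Sh\big)\ell_U,
\end{equation}
and, for every $V\in U^\perp$,
\begin{equation}\label{flux}
\int_{\Sp}F(\ell_U,s)\,\frac{\ell_V}{\ell_U}=-8\pi\langle\bp,V\rangle .
\end{equation}
\end{lem}

\begin{proof}
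We have $\langle\Sh,\nabla^2\ell_U\rangle=0$ and, by \eqref{round}, $-|\nabla\ell_U|^2=s^2-\ell_U\Delta\ell_U-\ell_U^2$. Together with \eqref{aspect}, this gives \eqref{Fround}.

Differentiating \eqref{round} in the direction $V$ shows that $\psi=\ell_V/\ell_U$ solves $\Delta\psi+2s^2\ell_U^{-2}\psi=0$. Hence the first term in \eqref{Fround} is orthogonal to $\psi$. This remains true if $U$ is null. Indeed, if $d$ is the distance from the zero of $\ell_U$, then $\ell_U\sim d^2$, $\psi=O(d^{-1})$ and $\nabla\psi=O(d^{-2})$, so the boundary terms in Green's formula are $O(d)$. We conclude because $\int\ell_V\dv\dv\Sh=0$.
\end{proof}

\section{Existence and stability of the foliation}
In this section $\bp=mU_0$, with $m>0$ and $U_0\in\mathbb H^3$.

\subsection{Construction of the leaves}
Let $\Phi(\varphi,s)$ be the left-hand side of \eqref{exp} for $f=s\varphi$. By Lemma \ref{lemexp},
\begin{equation}\label{Phi}
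\Phi(\varphi,s)=\Delta\log\varphi+1-\varphi^{-2}-sF(\varphi,1)+O(s^{1+\delta})\quad\text{in }L^4(\Sp),
\end{equation}
uniformly for $\log\varphi$ in bounded subsets of $W^{2,4}(\Sp)$. The error estimate is preserved by $D_\varphi$ and by $s\partial_s$.

For $U\in\mathbb H^3$ let $L_U=\Delta+2\ell_U^{-2}$. This operator is self-adjoint, and its kernel $\mathcal Z_U=\{\ell_V/\ell_U:V\in U^\perp\}$ consists of the first spherical harmonics of $\ell_U^{-2}\gamma$. Let $X\subset W^{2,4}(\Sp)$ be the $L^2$-orthogonal complement of $\mathcal Z_{U_0}$.

\begin{prp}\label{exist}
For small $s>0$ there are solutions $\varphi_s=\ell_{U(s)}e^{s\eta(s)}$ of $\Phi(\varphi_s,s)=0$, with $U(s)=U_0+O(s^\delta)$ and $\eta(s)$ bounded in $X$. The graphs $\Sigma^s=\{x=s\varphi_s\}$ foliate a neighbourhood of infinity.

Moreover, suppose that $s_i\to0$, that $\Phi(\varphi_i,s_i)=0$, and that $\varphi_i$ is bounded in $W^{2,4}$ and converges uniformly to $\ell_{U_0}$. Then $\varphi_i=\varphi_{s_i}$ for large $i$.
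\end{prp}

\begin{proof}
Put $\Psi(U,\eta,s)=s^{-1}\Phi(\ell_Ue^{s\eta},s)$. By \eqref{round} and \eqref{Phi}, on bounded subsets of $\mathbb H^3\times X$,
\[
\Psi=\Psi_0+O(s^\delta),\qquad \Psi_0(U,\eta)=L_U\eta-F(\ell_U,1),
\]
and the error estimate is preserved by $D_{(U,\eta)}$ and $s\partial_s$. Lemma \ref{lemflux} gives
\begin{equation}\label{proj}
\int_{\Sp}\Psi_0(U,\eta)\,\frac{\ell_V}{\ell_U}=8\pi\langle\bp,V\rangle\qquad\text{for }V\in U^\perp .
\end{equation}
By the Fredholm alternative there is a unique $\eta_0\in X$ with $\Psi_0(U_0,\eta_0)=0$. Given $V\in U_0^\perp$, we apply \eqref{proj} to $V+\langle V,U\rangle U\in U^\perp$ and differentiate at $(U_0,\eta_0)$. This yields
\begin{equation}\label{dproj}
\int_{\Sp}D\Psi_0[\dot U,\dot\eta]\,\frac{\ell_V}{\ell_{U_0}}=-8\pi m\langle V,\dot U\rangle .
\end{equation}
If $D\Psi_0[\dot U,\dot\eta]=0$, it follows that $\dot U=0$, and then $\dot\eta=0$. Being Fredholm of index zero, $D\Psi_0$ is invertible.

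For small $s$, the implicit function theorem gives a unique zero $(U(s),\eta(s))$ of $\Psi$ in a fixed neighbourhood of $(U_0,\eta_0)$. It lies within $O(s^\delta)$ of this point and satisfies $s\partial_s(U,\eta)=O(s^\delta)$. The graphs are smooth by elliptic regularity. Since $s\partial_s\log(s\varphi_s)=1+O(s^\delta)>0$, they form a foliation.

For the last assertion, the inverse function theorem in $\mathbb H^3$ lets us write $\varphi_i=\ell_{U_i}e^{v_i}$, with $U_i\to U_0$, $v_i\in X$ and $v_i\to0$ uniformly. By \eqref{Phi},
\[
\|v_i\|_{W^{2,4}}\le C\|L_{U_i}v_i\|_{L^4}\le C\|v_i\|_{L^\infty}^2+Cs_i .
\]
Thus $\eta_i=v_i/s_i$ is bounded in $X$ and $\Psi_0(U_i,\eta_i)\to0$. Hence $L_{U_0}(\eta_i-\eta_0)\to0$ and $\eta_i\to\eta_0$, so that $(U_i,\eta_i)$ eventually lies in the neighbourhood above.
\end{proof}

\begin{lem}\label{hawking}
We have $m_H(\Sigma^s)=m+O(s^\delta)$.
\end{lem}

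\begin{proof}
Integrating \eqref{Phi} and using \eqref{Fround}, we find
\[
\int_{\Sp}\varphi_s^{-2}=4\pi-s\int_{\Sp}\frac{\tau}{\ell_{U_0}}-8\pi ms+O(s^{1+\delta}).
\]
On the other hand $s^2d\mu=\varphi_s^{-2}(1+s\tau\varphi_s+O(s^{1+\delta}))\,d\omega$. Thus $s^2|\Sigma^s|=4\pi-8\pi ms+O(s^{1+\delta})$, and the claim follows from $\cH=2s$.
\end{proof}

\subsection{The stability operator}

\begin{prp}\label{stable}
For small $s$ the leaf $\Sigma^s$ is strictly stable.
\end{prp}

\begin{proof}
Let $U=U(s)$, and let $\mathcal D$ be the derivative of $\Phi$ at $\varphi_s$ with respect to $\log\varphi$. A variation $v$ of $\log\varphi$ has normal speed $\phi=v\,\og(x\partial_x,\nu)$, and $\mathcal L\phi=x^2\mathcal Dv$. Hence
\[
\int_{\Sigma^s}\phi\,\mathcal L\phi\,d\mu=\mathfrak q(v,v),\qquad \mathfrak q(v,v'):=-\int_{\Sp}\rho\,v\,\mathcal Dv',
\]
where $\rho=1+O(s)$ in $W^{1,4}$. By \eqref{graph} and Lemma \ref{lemexp}, the leading coefficients of $\mathcal D-L_U$ are $O(s)$ in $W^{1,4}$ and the others are $O(s)$ in $L^4$. With $\|\cdot\|$ the $W^{1,2}$-norm, an integration by parts gives
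\[
\mathfrak q(v,v')=-\int_{\Sp}vL_Uv'+O(s)\|v\|\|v'\| .
\]
Write $v=v^0+\psi+v^d$, where $v^0$ is constant, $\psi=\ell_V/\ell_U\in\mathcal Z_U$, and $v^d$ is spanned by the higher spherical harmonics of $\ell_U^{-2}\gamma$. If $\int\phi\,d\mu=0$, then $|v^0|\le Cs\|v\|$. Since $\mathcal D\psi=s\,D_U\Psi[V]$, equation \eqref{dproj} gives $\mathfrak q(\psi,\psi)=s(8\pi m+o(1))\langle V,V\rangle$. Therefore
\[
\mathfrak q(v,v)\ge c\|v^d\|^2+cs\|\psi\|^2-Cs\|v\|\|v^d\|-Cs^2\|v\|^2,
\]
which is positive for small $s$ unless $v=0$.
\end{proof}

\section{A priori estimates}
No assumption on $\bp$ is made in this section.

\subsection{Curvature bounds}
We first reduce conditions (a)--(d) of Theorem \ref{main} to condition (e).

\begin{lem}\label{lemenergy}
An enclosing STCMC surface with $m_H\ge0$ and $\eps$ small is star-shaped.
\end{lem}

\begin{proof}
In this proof everything is computed with $\og$, and $w=-\nu(\log x)$. In the norm of $\og$ we have $x\overline\nabla^2(1/x)=\oK-B+O(x^3)$ and $|d\log x|=1+O(x^3)$. By \eqref{beta}, the $\og$-trace of $B$ along $\Sigma$ is $-x^2+O(x^3+x^2|1-w|^{1/2})$. Since $P=2+O(x)$, it follows that
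\begin{align*}
\Delta_\Sigma\log x&=-(1-w)^2+w(H-P)-wx^2+O(x|1-w|+x^3),\\
x^{-1}\Delta_\Sigma x&=2(1-w)-2(1-w)^2+w(H-P)+O(x|1-w|+x^2).
\end{align*}
We have $0<H-P\le(1+C\eps)s^2$, and $m_H\ge0$ means that $s^2|\Sigma|\le4\pi$. The vector field $-x\overline\nabla x$ has divergence $O(x^3)$, so $\int_\Sigma wx^2\,d\mu=4\pi+O(\eps)$.

Let $I_1=\int_\Sigma(1-w)^2d\mu$ and $I_2=\int_\Sigma x|1-w|\,d\mu$. Then $\int_\Sigma x^3d\mu\le C\eps+\eps^2I_2$. Integrating $\Delta_\Sigma\log x$ and $\Delta_\Sigma x$, and using $1-w\ge-Cx^3$, we obtain
\[
I_1\le C(\eps+I_2),\qquad I_2\le C\eps(1+I_1+I_2).
\]
Hence $I_1\le C\eps$.

Now take a sequence of such surfaces $\Sigma_i=\partial\Omega_i$ with $\eps_i\to0$, and any points $z_i\in\Sigma_i$. Dilate so that $z_i=(0,1)\in\R^3_+$. In a fixed coordinate box $\int w\,d\mu$ is bounded, by the divergence theorem. Since $1\le2w+4(1-w)^2$, the areas are locally bounded, and a subsequence of $\Omega_i$ converges in $L^1_{\rm loc}$ to a set $\Omega$. As $I_1\to0$, the normals converge locally in mean to $-x\partial_x$. Consequently $D\mathbf 1_\Omega$ is a nonnegative multiple of $\partial_x$, and the area measures converge to the perimeter measure of $\Omega$. The mean curvatures are bounded, so by the monotonicity formula $(0,1)$ lies in the support of this measure. Thus $\Omega=\{x>1\}$, and $\Sigma_i$ converges to $\{x=1\}$ with multiplicity one. By Allard's theorem \cite{simon} the convergence is $C^1$ near $(0,1)$, and so $\og(\nu,x\partial_x)\to-1$ at $z_i$.
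\end{proof}

\begin{lem}\label{lemcurv}
Let $\Sigma_i$ be enclosing STCMC surfaces with $\eps_i\to0$, each satisfying one of \textup{(a)--(d)}. Then $\sup_i\max_{\Sigma_i}|A|<\infty$.
\end{lem}

\begin{proof}
Otherwise we pass to a subsequence, rescale $\og$ so that $\max|A|=1$, and take a pointed limit at the maximum points. By \eqref{stcmc}, before rescaling $H$ is a function of the point and the normal with uniform $C^1$ bounds. Schauder estimates then give $C^2$ convergence to a complete, two-sided, nonflat minimal immersion in $\R^3$. We use two classical facts: such an immersion is flat if its Gauss map omits an open set \cite{osserman}, or if it is stable under compactly supported variations of zero mean \cite{silveira}.

In case (a), and hence in case (d), the Gauss map of the limit takes values in a closed hemisphere. In case (b) we have $\mathcal L\phi=-\Delta\phi-|A|^2\phi+O(|\phi|+|\nabla\phi|)$ before rescaling, so the limit is stable under variations of zero mean.

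In case (c), push $\Sigma_i$ outwards by $t\phi\nu$, with $\phi\ge0$ compactly supported and $t>0$ small in the rescaled metric. The boundary of the union of $\overline\Omega_i$ and the swept region is contained in the pushed surface, so the area does not decrease. The second variation of the limit is thus nonnegative for $\phi\ge0$, and then for all $\phi$, by passing to $|\phi|$.

In each case the limit is flat, a contradiction.
\end{proof}

\subsection{An almost subharmonic function}
Let $\Sigma$ be an enclosing STCMC surface with $|A|\le\Lambda$ and $\eps$ small. In this subsection all operators on $\Sigma$ refer to the metric induced by $\hat g$, and $w=-dx(\hat\nu)$. We define the positive functions
\[
u=\frac{\lambda-w}{x},\qquad Q=u+x,\qquad\text{where }\lambda=\sqrt{1+s^2}.
\]
Then
\begin{equation}\label{gradx}
|\nabla x|^2=1-w^2\le2xu .
\end{equation}
Equation \eqref{stcmc} holds in the model data up to $O(x^3)$. By \eqref{HP} it gives $\hat H=2u-T/\lambda+O(x)$, and therefore
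\begin{equation}\label{lapx}
\Delta x=T+w\hat H=2wu+\lambda^{-1}xuT+O(x).
\end{equation}

\begin{lem}\label{lemsub}
On $\{w>\frac12\}$ there is a vector field $Y$ with $|Y|\le C$ such that
\[
\Delta Q\ge\dv(QY)-C(1+u)Q .
\]
\end{lem}

\begin{proof}
Let $E=w^{-1}\nabla^2x$, so that $\nabla w=-E\nabla x$. By \eqref{lapx},
\[
\tr E=2u+xR,\qquad |R|\le C(1+u),\qquad |\tr E|\le CQ .
\]
Let $\hat\kappa$ be the Gauss curvature of $\Sigma$. The Ricci identity and $E^2-(\tr E)E=-(\det E)\,\mathrm{Id}$ give
\[
\dv E-\nabla\tr E=w^{-1}(\hat\kappa-\det E)\nabla x .
\]
It follows that
\[
\Delta(xu)=\dv(E\nabla x)=\langle\nabla\tr E,\nabla x\rangle+w|E|^2+w^{-1}(\hat\kappa-\det E)|\nabla x|^2 .
\]
On the other hand $\Delta(xu)=x\Delta u+2\langle\nabla u,\nabla x\rangle+wu\tr E$. The terms containing $\nabla u$ cancel, and $|E|^2-u\tr E=|\mathring E|^2+\frac12xR\tr E$. We arrive at
\begin{equation}\label{bochner}
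\Delta u=\frac wx|\mathring E|^2+\dv(R\nabla x)+R\Big(\frac{|\nabla x|^2}{x}-\frac w2\tr E\Big)+(\hat\kappa-\det E)\frac{|\nabla x|^2}{xw}.
\end{equation}
The curvature components of $\hat g$ are bounded, except those with two indices $x$, which are $O(x^{\delta-1})$. The latter enter the sectional curvature of $T\Sigma$ with the factor $1-w^2\le2xu$. Since $\hat A=E-w^{-1}S|_\Sigma$, the Gauss equation gives $|\hat\kappa-\det E|\le C(1+u+|\mathring E|)$.

By \eqref{gradx}, the last two terms in \eqref{bochner} are thus bounded in absolute value by $C(1+u)Q+Cu|\mathring E|$, and $Cu|\mathring E|\le\frac wx|\mathring E|^2+Cxu^2$. Finally $|\Delta x|\le CQ$ and $|R\nabla x|\le C(|\nabla x|+u)\le CQ$. The claim follows with $Y=R\nabla x/Q$.
\end{proof}

Let $N=1+\max_\Sigma Q$. Below the height $1/(2N)$ we have $w=\lambda-xu>\frac12$. There each line $\{\omega=\text{const}\}$, followed upwards, can cross $\Sigma$ only transversally and into $\Omega$, hence at most once. Let $f(\omega)$ be the height of the crossing, or $1/(2N)$ if there is none. Then $f$ is continuous,
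\begin{equation}\label{epi}
\Omega\cap\Big\{x<\frac1{2N}\Big\}=\Big\{f<x<\frac1{2N}\Big\},\qquad\text{and}\qquad \mathrm{Lip}\big(\sqrt f\big)\le C\sqrt N
\end{equation}
by \eqref{gradx}.

\begin{lem}\label{lemmoser}
Let $z\in\Sigma$ be a maximum point of $Q$, and let $D_r\subset\Sp$ be the disc of radius $r$ around its projection. If $x(z)\le1/(8N)$ and $r=c/N$, with $c$ a small constant, then $f\le1/(4N)$ on $D_{2r}$ and
\[
\max_\Sigma Q\le CN^2\sup_{D_{2r}}f .
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{epi}. On the graph over $D_{2r}$, Lemma \ref{lemsub} is a uniformly elliptic inequality in divergence form, with $r|Y|+r^2(1+u)\le C$. The local maximum principle \cite[Theorem 8.17]{gt} gives
\[
Q(z)^2\le C\fint_{D_r}Q^2\le CQ(z)\fint_{D_r}Q .
\]
By \eqref{lapx} we have $Q\le2\Delta x+Cx$ on this graph. Put $d=\sup_{D_{2r}}f$. Integrating against a cut-off function and using \eqref{gradx}, we get $Q(z)\le Cr^{-1}\sqrt{d\,Q(z)}+Cd$. Hence $Q(z)\le Cr^{-2}d$.
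\end{proof}

\subsection{Rigidity of horospheres}
The limits which we shall meet may touch themselves from the outside. We call an open subset $\Omega$ of the hyperbolic half-space $\R^3_+$ \textit{admissible} if, near each boundary point, it is the union of one or two disjoint smooth domains whose boundaries have $H=2$ with respect to the outer normal. We refer to these domains as \textit{local pieces}. Their boundaries form a properly immersed real analytic surface.

For embedded boundaries, the two parts of the next lemma are due to do Carmo-Lawson \cite{dcl} and Rodriguez-Rosenberg \cite{rr}. We adapt their reflection and barrier methods.

\begin{lem}\label{lemhoro}
Let $\Omega$ be admissible, with nonempty boundary in $\R^3_+$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the Euclidean closure of $\Omega$ does not meet $\{x=0\}$, then $\Omega=\{x>c\}$ for some $c>0$.
\item If $\Omega$ contains a horoball, then a horosphere with the same point at infinity is a component of the immersed boundary of $\Omega$.
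\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $y_0\in\{x=0\}$. Let $B_r$ be the Euclidean ball centered at $y_0$, and $I_r$ the inversion in $\partial B_r$, which is a hyperbolic isometry. The sets $\overline\Omega\cap\overline B_r$ are compact in $\R^3_+$, and empty for small $r$. We claim that $I_r(\Omega\cap B_r)\subset\Omega$ for all $r$.

Otherwise let $r$ be the infimum of the radii for which this fails. Since $\Omega$ is open, the closed radial segment from any $z\in\Omega\cap B_r$ to $I_rz$ lies in $\Omega$. There are $r_j\downarrow r$ and $z_j\in\Omega\cap B_{r_j}$ with $I_{r_j}z_j\notin\Omega$ and $z_j\to z$. If $z\in B_r$, then $z$ and $I_rz$ lie on $\partial\Omega$, and a local piece at $z$ is reflected into a local piece at $I_rz$. If $z\in\partial B_r$, the segments from $z_j$ to $I_{r_j}z_j$ leave some local piece $D$ at $z$, so the outer normal of $D$ at $z$ has nonnegative radial component. By the property of the segments, this component is zero and $I_r(D\cap B_r)\subset D$ near $z$.

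In the two cases, the strong maximum principle and the Hopf lemma respectively show that $I_r$ maps an open subset of a component $\Gamma$ of the immersed boundary into a component $\Gamma'$. By analyticity $I_r\Gamma=\Gamma'$. Then $\Gamma\setminus B_r=I_r(\Gamma'\cap\overline B_r)$ is compact, and so is $\Gamma$. This is impossible, because a closed surface in hyperbolic space has $|H|>2$ somewhere.

The claim shows that $\Omega$ contains, with each point $z$, the ray from $z$ pointing away from $y_0$. As $y_0$ varies, these rays cover all points higher than $z$. This proves (i).

(ii) After an isometry, $\{x>1\}$ is the largest horoball of the form $\{x>c\}$ contained in $\Omega$. If $\partial\Omega$ meets $\{x=1\}$, we conclude by the strong maximum principle. Otherwise $\{x\ge1\}\subset\Omega$, and there is $a_0\in(0,1)$ with $\{|y|\le1,\ x\ge a_0\}\subset\Omega$.

On $\{|y|\ge1\}$ let $\chi=\log|y|+1-|y|^{-1}$ and $v=ae^{t\chi}$, with $a\in[a_0,1]$ and $t>0$. Where $v\le1$, the graph of $v$ with the downward normal satisfies
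\[
H-2=v\Delta v-|\nabla v|^2+O\big(v|\nabla v|^2|\nabla^2v|+|\nabla v|^4\big)=v^2\big(-t|y|^{-3}+O(t^3|y|^{-4})\big),
\]
which is negative for small $t$. The regions $E_a=\{|y|\ge1,\ x\ge v\}$ meet $\{x\le1\}$ in compact sets, and $E_1\subset\Omega$. Let $a$ decrease to $a_0$. A first contact with $\partial\Omega$ would occur on the graph, at a point with $|y|>1$ and $x<1$, where comparison with a local piece would give $H\ge2$. So $E_{a_0}\subset\Omega$. Letting $t\to0$ we find $\{x>a_0\}\subset\Omega$, a contradiction.
\end{proof}

\subsection{The gradient estimate}

\begin{prp}\label{gradient}
For every $\Lambda$ there is $C$ such that every enclosing STCMC surface with $|A|\le\Lambda$ and $\eps\le1/C$ is a graph $\{x=f\}$ over $\Sp$ with
\[
|\nabla f|^2+s^2\le C\eps f .
\]
\end{prp}

\begin{proof}
It is enough to bound $N$. Indeed, if $N$ is bounded and $\eps$ is small, then $\Sigma$ is a graph by \eqref{epi}, and Lemma \ref{lemmoser} gives $u\le C\eps$. The estimate then follows from $|\nabla f|^2+s^2\le C(\lambda-w)=Cfu$.

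Suppose therefore that $\Sigma_i=\partial\Omega_i$ have $\eps_i\to0$ and $N_i\to\infty$. Let $z_i$ be maximum points of $Q$, and dilate by $N_i$ at their projections. In the new coordinates $(\lambda_i-w)/x\to1$ at $z_i$, so the points $z_i$ have bounded height.

\textit{Step 1: the limit.} By the curvature bound, embeddedness, \eqref{stcmc} and Schauder estimates, near any point of $\R^3_+$ the surface $\Sigma_i$ is a union of ordered graphs over a common plane, with uniform $C^{2,\alpha}$ bounds and $H\to2$. Their outer normals alternate. Two consecutive sheets which bound a layer of $\Omega_i$ cannot touch in the limit, as observed in \cite{mt}. Indeed, at a point of contact their mean curvature vectors would point towards each other, contradicting the inequality between the second derivatives of ordered tangent graphs. So the number of sheets is locally bounded, and at most two sheets, with opposite normals, pass through a limit point. Along a subsequence, $\Omega_i$ converges to an admissible set $\Omega$, and the sheets converge in $C^2$, each with multiplicity one, to its immersed boundary.

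By \eqref{epi} we may also assume that the dilated functions $f_i$ converge locally uniformly to $f:\R^2\to[0,\frac12]$, where $\sqrt f$ is Lipschitz and $\Omega\cap\{x<\frac12\}=\{f<x<\frac12\}$. By Lemma \ref{lemmoser}, either $z_i$ has height at least $\frac18$, or $\Sigma_i$ has a point over a fixed disc with height in $[c,\frac14]$. Hence $\partial\Omega\ne\emptyset$.

\textit{Step 2: the case $f>0$ everywhere.} Lemma \ref{lemhoro}(i) gives $\Omega=\{x>c\}$, on whose boundary $w\equiv1$. But the height of $z_i$ is at least $f_i(0)$, so these points subconverge to a point of $\partial\Omega$ where $1-w=x>0$. This is a contradiction.

\textit{Step 3: the case $f(y_0)=0$ for some $y_0$.} Then $f\le C|y-y_0|^2$, so $\Omega$ contains a horoball at $y_0$. By Lemma \ref{lemhoro}(ii), one boundary component is a Euclidean sphere tangent to $\{x=0\}$ at $y_0$. Choose $r$ so small that, over $\{|y-y_0|\le2r\}$, the lower part of this sphere is a graph of height less than $\frac14$. By the description of $\Omega\cap\{x<\frac12\}$, it is the graph of $f$.

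The complement of the lower cap over $\{|y-y_0|<r\}$ is a compact disc in $\R^3_+$, and so it is the $C^2$ limit of discs $\Gamma_i\subset\Sigma_i$. The graph of $f_i$ over $\{|y-y_0|\le2r\}$ is a second disc in $\Sigma_i$. By \eqref{epi}, for large $i$ each of these two discs contains the boundary of the other in its interior. Their union is open and closed in $\Sigma_i$, hence equal to $\Sigma_i$. Before the dilation, $\Sigma_i$ thus projects into a disc of radius $O(1/N_i)$ in $\Sp$, and it cannot be enclosing.
\end{proof}

\section{Global uniqueness and center of mass}

\subsection{The balancing condition}

\begin{prp}\label{balance}
Let $\Sigma_i=\{x=f_i\}$ be enclosing STCMC surfaces with $|A|\le\Lambda$ and $\eps_i\to0$. Then $f_i/\eps_i$ is bounded in $W^{2,4}(\Sp)$. Along a subsequence, $f_i/\eps_i\to\ell_U$ in $C^1$ and $s_i/\eps_i\to s_*$, where $U\ne0$ is future causal, $s_*^2=-\langle U,U\rangle$, and
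\[
\bp\in\R U .
\]
\end{prp}

\begin{proof}
We often drop the index $i$, and we write $G=G(f,s)$. By Proposition \ref{gradient}, Lemma \ref{lemexp} applies and gives $|G|\le C(\eps+|\nabla^2f|)$. Since
\begin{equation}\label{lapf}
\Delta f=\frac{|\nabla f|^2+s^2}{f}-f+fG,
\end{equation}
we have $|\Delta f|\le C\eps(1+|\nabla^2f|)$. The $L^4$ estimate for the Laplacian and \eqref{exp} yield
\begin{equation}\label{W24}
\|f\|_{W^{2,4}}+\|G\|_{L^4}\le C\eps,\qquad \|G-F(f,s)\|_{L^4}\le C\eps^{1+\delta}.
\end{equation}

Differentiating $f^2G=f\Delta f-|\nabla f|^2+f^2-s^2$ gives the Obata-type identity $\nabla(f^2G)=2f^2\dv(f^{-1}\mathring\nabla^2f)$. Hence, for every vector field $Z$ on $\Sp$,
\begin{equation}\label{KW}
\int_{\Sp}f^{-1}\langle\mathring\nabla^2f,\nabla Z\rangle=\int_{\Sp}G\,\Big(\frac12\dv Z-Z(\log f)\Big).
\end{equation}
For $Z=\nabla f$ the right-hand side is $O(\eps^2)$, by \eqref{W24} and Proposition \ref{gradient}. Thus $\int|\mathring\nabla^2(f/\eps)|^2\le C\eps$. Along a subsequence, $f/\eps$ converges weakly in $W^{2,4}$ and strongly in $C^1$ to some $\ell_U\ge0$ with maximum $1$, and $s/\eps\to s_*$. So $U$ is future causal and nonzero, and \eqref{round} gives $s_*^2=-\langle U,U\rangle$. The case $s_*=0$ corresponds to surfaces drifting to infinity.

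Now let $Z$ be conformal Killing, so that the left-hand side of \eqref{KW} vanishes. The functions $(s^2-|\nabla f|^2)/(\eps f)$ are uniformly bounded and converge almost everywhere. By \eqref{W24},
\[
\eps^{-1}G\rightharpoonup F(\ell_U,s_*)\quad\text{weakly in }L^4 .
\]
Integrating the definition of $G$ shows that $\int s^2f^{-2}$ is bounded. Hence $\Delta\log f$ is bounded in $L^1$, and $\nabla\log f$ is bounded in $L^{3/2}$. It converges almost everywhere, and therefore strongly in $L^{4/3}$, to $\nabla\log\ell_U$. We conclude that
\[
\int_{\Sp}F(\ell_U,s_*)\,\frac{\frac12\ell_U\dv Z-Z(\ell_U)}{\ell_U}=0 .
\]
The operators $\ell\mapsto\frac12\ell\dv Z-Z(\ell)$ act on the functions $\ell_U$ as $\mathfrak{so}(1,3)$ acts on $\R^{1,3}$, as one checks on the rotations and on the fields $\nabla\omega_j$. Moreover $\mathfrak{so}(1,3)\,U=U^\perp$ for every $U\ne0$. Thus the numerator runs through all $\ell_V$ with $V\in U^\perp$. By \eqref{flux}, $\bp\in(U^\perp)^\perp=\R U$.
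\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main}}}]
The foliation and its asymptotics are given by Proposition \ref{exist} and Lemma \ref{hawking}, and its stability by Proposition \ref{stable}. The leaves are graphs, hence star-shaped, and they have positive Hawking energy for small $s$. Their unit normals form a vector field with divergence $H>0$, so they are outer-minimizing by the divergence theorem. The curvature bound follows from Lemma \ref{lemcurv}. This proves (i).

Suppose that (ii) fails. Then there are enclosing STCMC surfaces $\Sigma_i$ with $\eps_i\to0$ which satisfy one of (a)--(e) and are not leaves. By Lemma \ref{lemcurv} their curvatures are uniformly bounded, so Propositions \ref{gradient} and \ref{balance} apply. Since $\bp=mU_0$ is timelike and lies in $\R U$, we have $s_*>0$ and $U=s_*U_0$. Along the subsequence, $f_i/s_i$ is then bounded in $W^{2,4}$ and converges to $\ell_{U_0}$. By Proposition \ref{exist}, $\Sigma_i=\Sigma^{s_i}$ for large $i$, a contradiction.

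If $\bp$ is spacelike, it is not a multiple of a causal vector. By Lemma \ref{lemcurv} and Proposition \ref{balance}, there is then no sequence of enclosing STCMC surfaces with $\eps_i\to0$ satisfying one of (a)--(e).
\end{proof}

\subsection{STCMC foliation and center of mass}
Following Cederbaum, Cortier and Sakovich \cite{ccs} and Tenan \cite{tenan2}, we map the end into $\mathbb H^3\subset\R^{1,3}$ by $\mathbf X=\big(\frac1x+\frac x4,(\frac1x-\frac x4)\omega\big)$. The \textit{barycenter} $\mathbf z_\Sigma\in\mathbb H^3$ of a surface is the normalization of $\int_\Sigma\mathbf X\,d\mu$.

\begin{cor}
If $\bp=mU_0$ is future timelike, then the STCMC center $\lim_{s\to0}\mathbf z_{\Sigma^s}$ exists and equals $\bp/m$. The induced metrics of the leaves, multiplied by $s^2$, converge uniformly to the round metric $\ell_{U_0}^{-2}\gamma$ of the Bondi rest frame.
\end{cor}

\begin{proof}
The second claim follows from Proposition \ref{exist}. It implies that
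\[
s^3\int_{\Sigma^s}\mathbf X\,d\mu\longrightarrow\int_{\Sp}\ell_{U_0}^{-3}\,(1,\omega)\,d\omega=4\pi U_0 .
\]
The last equality is clear for $U_0=(1,0,0,0)$ and follows in general by Lorentz invariance.
\end{proof}

Thus this center is the four-velocity of the system at the given retarded time, with no correction due to the radiation. We finish by showing that the classical mean curvature cannot play the same role.

\begin{prp}\label{nocmc}
Consider data as in Remark \ref{examples}\textup{(i)}, with $\tr\oK\equiv3$ and $\Sh\not\equiv0$. There is no sequence of CMC graphs $\{x=\eps_i\varphi_i\}$ with $\eps_i\to0$ and $\varphi_i\to\ell_U$ in $C^2$, for any $U\in\mathbb H^3$.
\end{prp}

\begin{proof}
Let $\alpha=B_0(\partial_x,\partial_x)$. On the level sets $\oK_{\nu\nu}=1+\alpha x^2+O(x^3)$ and $P=3-\oK_{\nu\nu}$. The coefficient of $x^2$ in \eqref{c2} is $-2\alpha+3\alpha-\frac14|\Sh|^2$, so $\alpha=\frac14|\Sh|^2$. On the graphs $P=2-\alpha x^2+O(\eps_i^3)$, and Lemma \ref{lemexp} with $s=0$ gives
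\[
\eps_i^{-2}(H-2)\longrightarrow1-\tfrac14|\Sh|^2\ell_U^2 .
\]
If $H$ is constant on each graph, then $|\Sh|\,\ell_U$ is constant. Every trace-free symmetric $2$-tensor on $\Sp$ has a zero, so $\Sh\equiv0$.
\end{proof}

\end{document}
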